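\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\cycsim{\overset{\mathrm{cyc}}{\sim}}
\newcommand\Reals{{\mathbf R}}
\newcommand\Tr{{\mathrm{Tr}}}
\newcommand\ip[2]{\langle\xi_{#1},\xi_{#2}\rangle}

\begin{document}

\title[Lattice paths and BMV polynomials]{Lattice paths and sum--of--squares
results for the Bessis--Moussa--Villani polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_{m,k}(A,B)$ be the coefficient of $t^k$ in $(A+tB)^m$. Collins, Dykema
and Torres-Ayala proved that $S_{m,k}(X^2,Y^2)$ cannot be written as a sum of
Hermitian squares and commutators if $m$ and $k$ are even and
$6\le k\le m-10$, or if $(m,k)=(12,6)$. We give a short, self-contained proof.
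The balanced ways of cutting a cyclic word in half are the common points of
two lattice paths, and the obstruction comes from a chain of three rectangles.
The same argument yields the negative results of Landweber and Speer, where
$m$ or $k$ is odd.

We also give a short proof of the sum--of--squares formula of Collins, Dykema
and Torres-Ayala for $S_{m,4}(A,B)$, where $m\equiv2\pmod4$.
\end{abstract}

\keywords{BMV conjecture, Hermitian squares, lattice paths}
\maketitle

\section{Introduction}

The BMV conjecture, posed by Bessis, Moussa and Villani~\cite{BMV} in 1975,
says that $t\mapsto\Tr(e^{A-tB})$ is completely monotone when $A$ is a
Hermitian matrix and $B$ is positive semidefinite. Write $S_{m,k}(A,B)$ for
the coefficient of $t^k$ in $(A+tB)^m$. By a theorem of Lieb and
Seiringer~\cite{LS04}, the conjecture amounts to the inequalities
$\Tr(S_{m,k}(A,B))\ge0$ for all $m$ and $k$ and all positive semidefinite $A$
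and $B$. It was proved by Stahl~\cite{St}, and again by
Hein\"avaara~\cite{Hei}.

H\"agele~\cite{Hae07} had begun a search for algebraic certificates of these
inequalities, which Klep and Schweighofer~\cite{KS08} formalized as follows.
Put $A=X^2$ and $B=Y^2$ in the free algebra $\Reals\langle X,Y\rangle$, and let
$f\mapsto f^*$ be the linear map that reverses words. Polynomials $f$ and $g$
are {\em cyclically equivalent}, $f\cycsim g$, when $f-g$ is a sum of
commutators. The cone $\Theta^2$ consists of the polynomials cyclically
equivalent to some finite sum $\sum_if_i^*f_i$. Its elements have nonnegative
trace on Hermitian matrices $X$ and $Y$. By Hillar's descent
theorem~\cite{H07}, the conjecture would have followed from
$S_{m,k}(A,B)\in\Theta^2$ along any sequence with $k$ and $m-k$ tending to
infinity.

There is no such sequence. Up to the symmetry $k\leftrightarrow m-k$, we have
$S_{m,k}(A,B)\in\Theta^2$ when $k\in\{0,1,2,4\}$ and when $(m,k)$ is $(11,3)$
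or $(14,6)$; see \cite{Hae07}, \cite{LaSp}, \cite{B} and~\cite{KS08}. In all
other cases $S_{m,k}(A,B)\notin\Theta^2$. This is due
\begin{itemize}
\item to Landweber and Speer~\cite{LaSp}, together with \cite{Hae07}
and~\cite{KS08}, when $m$ or $k$ is odd;
\item to Collins, Dykema and Torres-Ayala~\cite{CDT} when $m$ and $k$ are
even and $(m,k)\ne(16,8)$;
\item to Cafuta, Klep and Povh~\cite{CKP} when $(m,k)=(16,8)$.
\end{itemize}
Our aim is a simpler proof of the second item, which is the main theorem
of~\cite{CDT}. The first item comes with it at no extra cost. The case $(16,8)$
is not treated here.

\begin{thm}[\cite{CDT}, \cite{LaSp}]\label{thm:main}
We have $S_{m,k}(A,B)\notin\Theta^2$ if $m$ and $k$ are even and
$6\le k\le m-10$, and if $(m,k)=(12,6)$. More generally, this holds whenever
$0\le k\le m$, neither $k$ nor $m-k$ belongs to $\{0,1,2,4\}$, and
\[
(m,k)\notin\{(11,3),\,(11,8),\,(14,6),\,(14,8),\,(16,8)\}.
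\]
\end{thm}

The proof in~\cite{CDT} starts from a reduction to three Gram matrices
(Proposition~3.3 of~\cite{KS08}), and relates the factorizations of a word that
belong to each of them. It then tabulates the rotations of eight words, in
thirty families, and tests each family for factorizations. The odd cases
in~\cite{LaSp} require further enumerations, which depend on the parities.

The proof in Section~\ref{sec:nonsos} needs neither the block reduction nor the
enumerations, and it quotes no earlier result. The new ingredient is to draw
the two halves of a word in $X$ and $Y$ as lattice paths with the same
endpoints. The factorizations are then the common points of the paths
(Lemma~\ref{lem:meet}). Only two configurations are needed: paths that stay
apart, and paths that enclose three rectangles.

The rest of the argument is inherited. Lemma~\ref{lem:hom} is a step in the
proof of Proposition~3.3 of~\cite{KS08}. The final use of the Cauchy--Schwarz
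inequality comes from Section~3 of~\cite{LaSp}, which builds on~\cite{Hae07},
and an equivalent step appears in~\cite{CDT}. For even $m$ and $k$, the words
$e,x,y,z$ below are the words $u_1,\dots,u_4$ of~\cite{CDT}.

In Section~\ref{sec:Sm4}, which is independent of Section~\ref{sec:nonsos}, we
shorten the proof of a second result of~\cite{CDT}, found also by
Burgdorf~\cite{B}: for $m\equiv2\pmod4$, the polynomial $S_{m,4}(A,B)$ has a
certificate that does not use the square roots $X$ and $Y$.

\section{Non--sum--of--squares results via lattice paths}
\label{sec:nonsos}

Fix integers $p,q\ge1$, and put $m=p+q$ and $S=S_{m,q}(X^2,Y^2)$. Let $W$ be
the set of words with $p$ letters $X$ and $q$ letters $Y$. We draw a word of
$W$ as a lattice path from $(0,0)$ to $(p,q)$, reading $X$ as a step to the
right and $Y$ as a step up. A word is called {\em even} if it is a rotation
(that is, a cyclic permutation) of a word in $X^2$ and $Y^2$. The coefficient
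of a word $w$ in a polynomial $f$ is written $f[w]$.

The first lemma is the usual homogeneity statement for sums of squares.

\begin{lemma}\label{lem:hom}
If $S\cycsim\sum_if_i^*f_i$, then every $f_i$ lies in the span of $W$.
\end{lemma}

\begin{proof}
Let $N=\max_i\deg f_i$, and take the words of length at most $N$ as an
orthonormal basis of a Euclidean space. Let $L_X$ and $L_Y$ be left
multiplication by $X$ and $Y$, with words of length $N$ sent to $0$. Put
$P=L_X+L_X^T$ and $Q=L_Y+L_Y^T$. For a basis word $w$, the matrix $w(P,Q)$
sends the empty word to $w$ plus shorter words, so these matrices are linearly
independent. Taking traces gives
\[
\sum_i\Tr\big(f_i(sP,tQ)^Tf_i(sP,tQ)\big)=Cs^{2p}t^{2q},\qquad(s,t\in\Reals),
\]
for a constant $C$. Each entry of $f_i(sP,tQ)$ is therefore a polynomial
bounded by $\sqrt C\,|s^pt^q|$. Letting each variable tend to $0$ and to
$\infty$, we see that it is a scalar multiple of $s^pt^q$. By linear
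independence, $f_i[w]=0$ for $w\notin W$.
\end{proof}

\begin{lemma}\label{lem:meet}
Suppose $S\in\Theta^2$. Then there are vectors $\xi_u$, $u\in W$, in a
Euclidean space, with $\ip{u^*}{v^*}=\ip uv$, such that
\begin{equation}\label{eq:meet}
\sum\ip{(g_2h_1)^*}{h_2g_1}=1
\end{equation}
whenever $g,h\in W$ and $gh$ is even. The sum has one term for each lattice
point other than $(p,q)$ that lies on both $g$ and $h$, and $g=g_1g_2$ and
$h=h_1h_2$ are the splittings of the two paths at that point.
\end{lemma}

\begin{proof}
Write $S\cycsim\sum_{i=1}^nf_i^*f_i$ and set
\[
\xi_u=\frac1{\sqrt m}\big(f_1[u],\dots,f_n[u],f_1[u^*],\dots,f_n[u^*]\big).
\]
Clearly $\ip{u^*}{v^*}=\ip uv$. Let $\tau(f)$ be the sum of the coefficients in
$f$ of the $2m$ rotations of $gh$, counted with repetition. The functional
$\tau$ vanishes on commutators. Every second rotation of $gh$ is a word in
$X^2$ and $Y^2$, and so has coefficient $1$ in $S$. The others begin with a run
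of odd length and have coefficient $0$. Hence
$\tau(\sum_if_i^*f_i)=\tau(S)=m$.

Now group the rotations into the $m$ pairs
\[
(g_2h_1)(h_2g_1),\qquad(h_2g_1)(g_2h_1),
\]
where $g=g_1g_2$, $h=h_1h_2$, and $g_1$ and $h_1$ have the same length
$t\in\{0,\dots,m-1\}$. By Lemma~\ref{lem:hom}, a pair can contribute to
$\tau(\sum_if_i^*f_i)$ only if $g_2h_1\in W$. This means that $g_1$ and $h_1$
contain equally many letters $X$, that is, that the paths meet after $t$ steps.
The contribution is then
\[
\sum_i\Big(f_i[(g_2h_1)^*]\,f_i[h_2g_1]+f_i[(h_2g_1)^*]\,f_i[g_2h_1]\Big)
=m\,\ip{(g_2h_1)^*}{h_2g_1}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:main}
Let $a,b\in\{1,2\}$ satisfy $a\equiv p$ and $b\equiv q\pmod2$. If $p>4a$ and
$q>2b$, or if $(p,q)=(3a,3b)$, then $S\notin\Theta^2$.
\end{prop}

\begin{proof}
Assume $S\in\Theta^2$ and take the vectors of Lemma~\ref{lem:meet}. Put
$\alpha=X^aY^b$ and $\beta=X^{p-2a}Y^{q-2b}$, and consider the words
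\[
e=X^pY^q,\qquad x=\beta\alpha^*\alpha,\qquad
y=\alpha\alpha^*\beta,\qquad z=\alpha\beta^*\alpha
\]
of $W$. Each begins with $X$ and ends with $Y$. If $u$ and $v$ are among them,
then $u^*v$ is even. Indeed, read cyclically, it alternates between reversed
and unreversed copies of $e$, $\alpha$ and $\beta$, so the length of each run
is a sum of two exponents of equal parity. Thus \eqref{eq:meet} applies with
$g=u^*$ and $h=v$, and the origin contributes $\ip uv$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.45]
\begin{scope}
\draw[gray!30] (0,0) grid (10,6);
\draw[very thick] (0,0)--(6,0)--(6,4)--(10,4)--(10,6);
\draw[very thick,dashed] (0,0)--(0,2)--(4,2)--(4,6)--(10,6);
\fill (0,0) circle (0.22);
\node at (6.7,1.5) {$x$};
\node at (3.2,4.5) {$x^*$};
\end{scope}
\begin{scope}[shift={(13,0)}]
\fill[gray!15] (0,0) rectangle (2,2);
\fill[gray!15] (2,2) rectangle (8,4);
\fill[gray!15] (8,4) rectangle (10,6);
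\draw[gray!30] (0,0) grid (10,6);
\draw[very thick] (0,0)--(2,0)--(2,4)--(10,4)--(10,6);
\draw[very thick,dashed] (0,0)--(0,2)--(8,2)--(8,6)--(10,6);
\fill (0,0) circle (0.22);
\fill (2,2) circle (0.22);
\fill (8,4) circle (0.22);
\node at (4.5,4.6) {$z$};
\node at (5.5,1.4) {$z^*$};
\end{scope}
\end{tikzpicture}
\caption{The two configurations, for $(p,q)=(10,6)$. Each dot gives one term
of~\eqref{eq:meet}.}
\label{fig:paths}
\end{figure}

{\em Paths that stay apart.}
Suppose $u$ begins with $X^i$ and $v$ begins with $X^j$, where $i+j>p$. The
path $v$ stays on the bottom side of the grid until column $j$, while $u^*$ is
on the top side from column $p-i<j$ onward. So any common point is on the
bottom or the top. But $u^*$ touches the bottom only at $(0,0)$, and $v$
touches the top only at $(p,q)$. Hence $\ip uv=1$. In particular,
\begin{equation}\label{eq:apart}
\|\xi_e\|^2=\ip ex=\ip ey=1,\qquad\text{and}\qquad
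\|\xi_x\|^2=1\ \text{ if }p>4a.
\end{equation}

{\em Three rectangles.}
The paths $z^*=\alpha^*\beta\alpha^*$ and $z=\alpha\beta^*\alpha$ go around
opposite sides of three rectangles placed corner to corner
(Figure~\ref{fig:paths}). Apart from their endpoints, they meet only at the two
junctions. There the pair $(g_2h_1,\,h_2g_1)$ equals, respectively,
\[
(\beta\alpha^*\alpha,\ \beta^*\alpha\alpha^*)=(x,y^*),\qquad
(\alpha^*\alpha\beta^*,\ \alpha\alpha^*\beta)=(x^*,y).
\]
Hence
\begin{equation}\label{eq:three}
\|\xi_z\|^2+2\ip xy=1.
\end{equation}

Under either hypothesis we have $\|\xi_x\|\le1$. For $p>4a$ this is
in~\eqref{eq:apart}. For $(p,q)=(3a,3b)$ it follows from~\eqref{eq:three},
because then $\alpha=\beta$ and $x=y=z$. By~\eqref{eq:apart},
\[
\|\xi_x-\xi_e\|^2=\|\xi_x\|^2-1\le0,
\]
so $\xi_x=\xi_e$. Thus $\ip xy=1$, and \eqref{eq:three} gives
$\|\xi_z\|^2=-1$, a contradiction.
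\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $p=m-k$ and $q=k$. The first assertion is the case $a=b=2$ of
Proposition~\ref{prop:main}.

For the second, the assumption $p,q\notin\{0,1,2,4\}$ gives $p>2a$ and $q>2b$.
Moreover, $p>4a$ unless $p\in\{3,6,8\}$. By the proposition and the symmetry
between $p$ and $q$, we may assume $p,q\in\{3,6,8\}$. If neither equals $8$,
then $(p,q)=(3a,3b)$ and the proposition applies again. The five remaining
pairs are those excluded in the statement.
\end{proof}

\begin{remark}
The exceptional cases $(11,3)$, $(14,6)$ and $(16,8)$ have a common source. In
each of them $p=8=4a$, so the long vertical runs of $x$ and $x^*$ fall in the
same column and the two paths no longer stay apart.
\end{remark}

\section{Sums of squares without square roots}
\label{sec:Sm4}

The following formula is Proposition~3.3 of~\cite{CDT}, where it is verified by
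a bijection built in six parts. We count instead according to the gaps between
the four letters $B$, adapting the method used for odd $m$ in Section~2
of~\cite{LaSp}.

\begin{prop}\label{prop:Sm4}
Let $l\ge1$ be odd and let $m=2l+4$. For $r\ge0$ put
\[
F_r=\sum_{\substack{i\in\{r-1,r\}\\ i\ge0}}\ \sum_{s=r}^{l-i}
A^iBA^{l-i-s}BA^s,
\]
so that $F_r=0$ for $2r>l+1$. Then, in $\Reals\langle A,B\rangle$,
\[
S_{m,4}(A,B)\cycsim\frac m2\sum_{r\ge0}F_r^*F_r.
\]
\end{prop}

\begin{proof}
To a word $A^sBA^{n_3}BA^{n_0}BA^{n_1}BA^t$ of length $m$ attach the gap vector
$n=(n_0,n_1,n_2,n_3)$, where $n_2=s+t$. Its entries add up to $2l$. Two such
words are rotations of each other exactly when their gap vectors are cyclic
shifts of each other. There are $n_2+1$ words with gap vector $n$, and the sum
of this number over the four shifts of $n$ (counted with repetition) is $m$.
Let $N(n)$ be the number of terms of $\sum_rF_r^*F_r$ with gap vector $n$. It
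suffices to show that the sum of $N$ over the four shifts of $n$ is $2$.

The terms of $F_r^*F_r$ are the words
$A^sBA^{l-i-s}BA^{i+j}BA^{l-j-t}BA^t$ with $s,t\ge r$, where
$i=r-\varepsilon\ge0$, $j=r-\delta\ge0$ and $\varepsilon,\delta\in\{0,1\}$. Put
\[
\lambda=l-n_0-n_1,\qquad\mu=l-n_0-n_3.
\]
Such a term has gap vector $n$ exactly when $2r=n_0+\varepsilon+\delta$,
$t-r=\lambda-\varepsilon$ and $s-r=\mu-\delta$. The first equation already
forces $i,j\ge0$. Therefore
\[
N(n)=\#\{(\varepsilon,\delta)\in\{0,1\}^2\mid
\varepsilon+\delta\equiv n_0\ (\mathrm{mod}\ 2),\
\varepsilon\le\lambda,\ \delta\le\mu\}.
\]
The shift $n\mapsto(n_1,n_2,n_3,n_0)$ acts as the quarter turn
$(\lambda,\mu)\mapsto(-\mu,\lambda)$. Away from the origin, $N$ equals $2$ in
the open positive quadrant, $1$ on its two boundary rays and $0$ elsewhere, so
its sum over four quarter turns is $2$. If $\lambda=\mu=0$, then
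$n=(n_0,n_1,n_0,n_1)$, and $N(n)$ is $1$ or $0$ according as $n_0$ is even or
odd. Since $n_0+n_1=l$ is odd, the sum is again $2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMV} D.~Bessis, P.~Moussa and M.~Villani,
{\em Monotonic converging variational approximations to the functional
integrals in quantum statistical mechanics},
J. Math. Phys. {\bf 16} (1975), 2318--2325.

\bibitem{B} S.~Burgdorf,
{\em Sums of Hermitian squares as an approach to the BMV conjecture},
Linear Multilinear Algebra {\bf 59} (2011), 1--9.

\bibitem{CKP} K.~Cafuta, I.~Klep and J.~Povh,
{\em A note on the nonexistence of sum of squares certificates for the
Bessis--Moussa--Villani conjecture},
J. Math. Phys. {\bf 51} (2010), 083521.

\bibitem{CDT} B.~Collins, K.~J.~Dykema and F.~Torres-Ayala,
{\em Sum-of-squares results for polynomials related to the
Bessis--Moussa--Villani conjecture},
J. Stat. Phys. {\bf 139} (2010), 779--799; arXiv:0905.0420.

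\bibitem{Hae07} D.~H\"agele,
{\em Proof of the cases $p\le7$ of the Lieb--Seiringer formulation of the
Bessis--Moussa--Villani conjecture},
J. Stat. Phys. {\bf 127} (2007), 1167--1171.

\bibitem{Hei} O.~Hein\"avaara,
{\em Tracial joint spectral measures}, arXiv:2310.03227.

\bibitem{H07} C.~J.~Hillar,
{\em Advances on the Bessis--Moussa--Villani trace conjecture},
Linear Algebra Appl. {\bf 426} (2007), 130--142.

\bibitem{KS08} I.~Klep and M.~Schweighofer,
{\em Sums of Hermitian squares and the BMV conjecture},
J. Stat. Phys. {\bf 133} (2008), 739--760; arXiv:0710.1074.

\bibitem{LaSp} P.~S.~Landweber and E.~R.~Speer,
{\em On D.~H\"agele's approach to the Bessis--Moussa--Villani conjecture},
Linear Algebra Appl. {\bf 431} (2009), 1317--1324; arXiv:0711.0672.

\bibitem{LS04} E.~H.~Lieb and R.~Seiringer,
{\em Equivalent forms of the Bessis--Moussa--Villani conjecture},
J. Stat. Phys. {\bf 115} (2004), 185--190.

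\bibitem{St} H.~R.~Stahl,
{\em Proof of the BMV conjecture},
Acta Math. {\bf 211} (2013), 255--290.

\end{thebibliography}

\end{document}
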